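\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\marg}{marg}
\newcommand{\N}{\mathbb{N}}

\title{Bounded Reasoning Along the Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
Liu and Ziegler show that a player of type \(k\) who is sure that she faces type \(k-1\), and who reasons for \(n\) steps, can choose exactly the \(n\)-rationalizable actions if \(n<k\) and exactly the classic level-\(k\) actions if \(n\geq k\). This note derives their theorem from one identity: raising \(n\) and \(k\) together amounts to applying the best-reply operator once. Lowering the two indices together therefore ends either at step \(0\) or at type \(1\), and these are the two cases of the theorem. The two auxiliary results behind the original proof are no longer needed and follow as corollaries. The companion theorem for the Cognitive Hierarchy model also receives a direct proof.
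\end{quote}

\begin{flushright}
\begin{minipage}{0.5\textwidth}\small
``And there are some, I believe, who practise the fourth, fifth and higher degrees.''\\[0.5ex]
John Maynard \citet{keynes}, Chapter 12.
\end{minipage}
\end{flushright}

\section{Introduction}

A subject who behaves like a level-\(2\) player may be unable to take a third step of reasoning, or she may think so little of her opponent that a third step would change nothing. \citet[henceforth LZ]{lz} give each explanation its own index. A \emph{type} \(k\) records what a player believes about her co-player's type, and an \emph{order} \(n\) counts rounds of reasoning about rationality. A solution concept is then an array of action sets, with a row for each type and a column for each order.

Their main theorem computes this array for \emph{\(\mathsf{L}\)-rationalizability}, under which type \(k\) is sure that she faces type \(k-1\). Below the main diagonal the entries are those of ordinary rationalizability. On and above it they are those of the classic level-\(k\) model.

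This note gives a simpler proof, which reads the array diagonal by diagonal. At step \(n+1\), type \(k+1\) best replies to whatever type \(k\) has left after step \(n\). Every entry is thus obtained by repeated best replies from the place where its diagonal meets the border of the array. A diagonal that starts in the first column starts from all actions, and so it traces out rationalizability. One that starts further along the first row starts from the best replies to the anchor, and so it traces out classic level-\(k\).

After a comparison with earlier work, Sections~\ref{sec:game} and~\ref{sec:lift} give the definitions and a two-sentence lemma. Section~\ref{sec:L} proves the main theorem, and Section~\ref{sec:C} treats the Cognitive Hierarchy (CH) model. Like the original, the proof uses the textbook equivalence of iterated dominance and iterated best replies. Appendix~\ref{app} derives it from the minimax theorem, the only result used without proof.

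\subsection{Related Literature and Contributions}

Theorems~\ref{thm:L} and~\ref{thm:C} below are Theorems 1 and 2 of LZ, and only the proofs are offered as a contribution. The theorems connect the models of \citet{nagel}, \citet{sw}, and \citet*{chc} with the \(\Delta\)-rationalizability of \citet{bs}. An earlier version of the CH result, for generic games, is due to \citet{liu}.

The closest work is LZ's own proof of Theorem~\ref{thm:L}, the only one I know of. It is elementary and has three parts. First, row \(k\) is constant from column \(k\) onward. This is their Remark 3, the analogue of their Proposition 1, which is proved by two nested inductions. Second, entries with \(k\geq n\) contain only \(n\)-rationalizable actions. This is their Proposition 4, proved by another induction. Third, an induction on \(k\) treats \(n<k\), \(n=k\), and \(n>k\) separately, both in the base case and in the inductive step. From that proof I keep the identification of a conjecture about actions with a conjecture concentrated on one type. The change is to express it as an identity between entries that holds \emph{on both sides of the main diagonal}. This removes the first two parts and replaces the six cases of the third by one display.

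The tools are standard. The best-reply operator goes back to \citet{bernheim}, and its link with dominance to \citet{pearce}. \citet{lz2} use the same operator to study how small a game can be if downward reasoning excludes a rationalizable action. Lemma~\ref{lem} is an instance of the fact that a monotone operator and its contracting version have the same iterates \citep[Note 1]{apt}. That level-\(k\) actions are \(k\)-rationalizable is Proposition 1 of \citet{sz}, and \citet[Proposition 5.3]{cl} give a version with incomplete information. Finally, \citet*{bfk} relate level-\(k\) behavior to finite-order rationalizability by means of epistemic type structures.

\section{The Starting Point: A Finite Game}\label{sec:game}

\subsection{Notation and the Game}

Write \(\N=\{1,2,\ldots\}\) and \(\N_0=\N\cup\{0\}\). For a countable set \(X\), let \(\Delta(X)\) be the set of probability distributions on \(X\), and let \(\delta_x\) be the point mass at \(x\).

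Each player \(i\in I=\{1,2\}\) has a finite non-empty action set \(A_i\) and a payoff function \(\pi_i:A_1\times A_2\to\mathbb{R}\). For \(\nu\in\Delta(A_{-i})\), let \(r_i(\nu)\) be the set of actions in \(A_i\) that maximize her expected payoff against \(\nu\). For \(X_{-i}\subseteq A_{-i}\), put
\[
\rho_i(X_{-i}):=\bigcup\bigl\{r_i(\nu):\nu\in\Delta(A_{-i}),\ \nu(X_{-i})=1\bigr\}.
\]
The \emph{best-reply operator} acts on pairs of action sets by \(\rho(X_1,X_2):=(\rho_1(X_2),\rho_2(X_1))\). Its \(m\)-th iterate is \(\rho^m\), with \(\rho^0\) the identity. Dropping the player index always denotes a pair, as in \(R^n=(R_1^n,R_2^n)\).

\subsection{Rationalizability}

Let \(R_i^0:=A_i\). Let \(R_i^{n+1}\) consist of those \(a_i\in R_i^n\) for which no mixture over \(R_i^n\) pays strictly more than \(a_i\) against every action in \(R_{-i}^n\). Members of \(R_i^n\) are called \emph{\(n\)-rationalizable}. The usual best-reply characterization (see Appendix~\ref{app}) is
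\begin{equation}\label{eq:R}
R^{n+1}=\rho(R^n)\qquad(n\in\N_0).
\end{equation}

\subsection[Classic Level-k]{Classic Level-\(k\)}

An \emph{anchor} \(p=(p_1,p_2)\in\Delta(A_1)\times\Delta(A_2)\) specifies level-\(0\) play. \emph{Classic level-\(k\) behavior}, with no tie-breaking rule, is defined by
\begin{equation}\label{eq:classic}
L_i^1[p]:=r_i(p_{-i}),\qquad L^{k+1}[p]:=\rho(L^k[p])\qquad(k\in\N).
\end{equation}

\subsection{Cognitive Hierarchy}\label{sec:CH}

A \emph{level distribution} is an \(f\in\Delta(\N_0)\) with full support. For \(k\in\N\), let \(f^k\) be \(f\) conditioned on \(\{0,\ldots,k-1\}\). Recursively in \(k\in\N\), an action \(a_i\) belongs to \(CH_i^k[p,f]\) if and only if some \(\nu\in\Delta(\N_0\times A_{-i})\) satisfies\footnote{LZ's displayed versions of (ii) and of (KC) below assign \(f^{k-1}\) to level \(k\). I read this as a misprint for \(f^k\): the value \(f^{k-1}(k-1)\) is not defined there, and both their Example 4 and condition K3 of \citet{liu} use \(f^k\).}
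\begin{enumerate}[nosep,label=(\roman*)]
\item \(a_i\in r_i(\marg_{A_{-i}}\nu)\),
\item \(\marg_{\N_0}\nu=f^k\),
\item \(\nu(\cdot\mid0)=p_{-i}\), and
\item \(\nu\bigl(CH_{-i}^t[p,f]\mid t\bigr)=1\) whenever \(0<t<k\).
\end{enumerate}
In particular, \(CH_i^1[p,f]=r_i(p_{-i})\).

\section{The Lifted Game and Its Elimination Procedure}\label{sec:lift}

LZ give player \(i\) the types \(\Theta_i=\{\theta_{i,k}:k\in\N_0\}\). Type \(0\) has a constant payoff, and all other types have payoff \(\pi_i\). \emph{Belief restrictions} \(\Delta\) assign to each type \(k\geq1\) a non-empty set \(\Delta^{\theta_{i,k}}\subseteq\Delta(\Theta_{-i}\times A_{-i})\) of allowed conjectures.

The \emph{\(\Delta\)-rationalizability} procedure starts from \(\mathsf{R}_{i,\Delta}^0:=\Theta_i\times A_i\) and obtains \(\mathsf{R}_{i,\Delta}^{n+1}\) from \(\mathsf{R}_{i,\Delta}^{n}\) by deleting pairs. Type \(0\) keeps every action. For \(k\geq1\), a pair \((\theta_{i,k},a_i)\in\mathsf{R}_{i,\Delta}^n\) is kept if and only if
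\begin{equation}\label{eq:test}
\text{some }\mu\in\Delta^{\theta_{i,k}}\text{ satisfies }a_i\in r_i(\marg_{A_{-i}}\mu)\text{ and }\mu(\mathsf{R}_{-i,\Delta}^n)=1.
\end{equation}
Write \(\mathsf{R}_{i,\Delta}^n(\theta_{i,k})\) for the set of actions paired with \(\theta_{i,k}\) in \(\mathsf{R}_{i,\Delta}^n\). Survival of the earlier steps never has to be checked separately.

\begin{lemma}\label{lem}
For \(k\in\N\), \(n\in\N_0\), and any \(a_i\in A_i\), we have \(a_i\in\mathsf{R}_{i,\Delta}^{n+1}(\theta_{i,k})\) if and only if \eqref{eq:test} holds.
\end{lemma}

\begin{proof}
Necessity is part of the definition. Conversely, a conjecture as in \eqref{eq:test} gives probability one to each of the sets \(\mathsf{R}_{-i,\Delta}^0\supseteq\cdots\supseteq\mathsf{R}_{-i,\Delta}^n\), so this same conjecture keeps \((\theta_{i,k},a_i)\) at each of the steps \(1,\ldots,n+1\).
\end{proof}

Given an anchor \(p\), both models below require of a conjecture \(\mu\) of type \(k\geq1\) that
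\begin{enumerate}[nosep,leftmargin=4em]
\item[(K1)] \(\mu(\cdot\mid\theta_{-i,0})=p_{-i}\) if \(\mu(\theta_{-i,0})>0\), and
\item[(K2)] \(\mu(\theta_{-i,t})=0\) for all \(t\geq k\),
\end{enumerate}
where \(\mu(\theta_{-i,t})\) is the marginal probability of type \(t\).

\section[Level-k Rationalizability]{Level-\(k\) Rationalizability}\label{sec:L}

\emph{\(\mathsf{L}\)-rationalizability} allows type \(k\geq1\) exactly the conjectures that satisfy (K1), (K2), and
\begin{enumerate}[nosep,leftmargin=4em]
\item[(KL)] \(\mu(\theta_{-i,k-1})=1\).
\end{enumerate}
Denote the resulting sets \(\mathsf{R}^n_{i,\Delta}\) by \(\mathsf{L}_{i,p}^n\). The entry of the array in row \(k\) and column \(n\) is the pair \(\mathsf{L}^n(k):=\bigl(\mathsf{L}_{1,p}^n(\theta_{1,k}),\mathsf{L}_{2,p}^n(\theta_{2,k})\bigr)\).

\begin{theorem}[Liu and Ziegler]\label{thm:L}
For all anchors \(p\), all \(i\in I\), \(k\in\N\), and \(n\in\N_0\),
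\[
\mathsf{L}_{i,p}^n(\theta_{i,k})=
\begin{cases}
R_i^n&\text{if }n<k,\\
L_i^k[p]&\text{if }n\geq k.
\end{cases}
\]
\end{theorem}

In words, a player follows the chain of imagined co-players \(k-1,k-2,\ldots\) for \(n\) steps, and the anchor matters only if she gets as far as type \(0\).

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Type \(1\) is allowed only the conjecture \(\delta_{\theta_{-i,0}}\otimes p_{-i}\). It gives \(\mathsf{L}_{-i,p}^n\) probability one, because type \(0\) keeps every action. A type \(k+1\geq2\) is allowed exactly the conjectures \(\delta_{\theta_{-i,k}}\otimes\nu\) with \(\nu\in\Delta(A_{-i})\). Such a conjecture gives \(\mathsf{L}_{-i,p}^n\) probability \(\nu\bigl(\mathsf{L}_{-i,p}^n(\theta_{-i,k})\bigr)\). Hence Lemma~\ref{lem} says that, for all \(n\in\N_0\) and \(k\in\N\),
\begin{equation}\label{eq:shift}
\mathsf{L}^{n+1}(1)=L^1[p]
\qquad\text{and}\qquad
\mathsf{L}^{n+1}(k+1)=\rho\bigl(\mathsf{L}^n(k)\bigr).
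\end{equation}
Apply the second identity until the order is \(0\) or the type is \(1\). By \eqref{eq:R} and \eqref{eq:classic},
\[
\mathsf{L}^n(k)=
\begin{cases}
\rho^n\bigl(\mathsf{L}^0(k-n)\bigr)=\rho^n(R^0)=R^n&\text{if }n<k,\\[0.5ex]
\rho^{k-1}\bigl(\mathsf{L}^{n-k+1}(1)\bigr)=\rho^{k-1}(L^1[p])=L^k[p]&\text{if }n\geq k.
\end{cases}\qedhere
\]
\end{proof}

The two inputs to the original proof, LZ's Remark 3 and Proposition 4, can now be read off.

\begin{corollary}
Let \(i\in I\), \(k\in\N\), and \(n\in\N_0\). If \(n\geq k\), then \(\mathsf{L}_{i,p}^n(\theta_{i,k})=\mathsf{L}_{i,p}^k(\theta_{i,k})\). If \(n\leq k\), then \(\mathsf{L}_{i,p}^n(\theta_{i,k})\subseteq R_i^n\).
\end{corollary}

\begin{proof}
Only the inclusion for \(n=k\) goes beyond Theorem~\ref{thm:L}. Since \(L^1[p]\subseteq R^1\) componentwise and \(\rho\) preserves inclusions, \(L^k[p]=\rho^{k-1}(L^1[p])\subseteq\rho^{k-1}(R^1)=R^k\).
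\end{proof}

\begin{example}
Take LZ's running example, with anchor \(p=(\delta_D,\delta_r)\) and payoffs
\[
\begin{array}{c|ccc}
&l&c&r\\\hline
U&3,2&2,1&1,0\\
M&2,2&3,1&2,0\\
D&1,1&1,2&3,0
\end{array}
\]
Table~\ref{tab} is their array with the column \(n=0\) added. Moving one cell down and one to the right applies \(\rho\). The entry \(\mathsf{L}^2(4)\) comes from \((A_1,A_2)\) in two such moves, so it equals \(R^2\). The entry \(\mathsf{L}^4(3)\) comes from \((\{D\},\{c\})\) in two moves, so it equals \(L^3[p]\).\hfill\(\diamondsuit\)
\end{example}

\begin{table}[ht]
\centering\small
\caption{The entries \(\mathsf{L}^n(k)\) for \(p=(\delta_D,\delta_r)\)}\label{tab}
\begin{tabular}{cccccc}
\toprule
&\(n=0\)&\(n=1\)&\(n=2\)&\(n=3\)&\(n=4\)\\
\midrule
\(k=1\)&\(A_1,A_2\)&\(\{D\},\{c\}\)&\(\{D\},\{c\}\)&\(\{D\},\{c\}\)&\(\{D\},\{c\}\)\\
\(k=2\)&\(A_1,A_2\)&\(A_1,\{l,c\}\)&\(\{M\},\{c\}\)&\(\{M\},\{c\}\)&\(\{M\},\{c\}\)\\
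\(k=3\)&\(A_1,A_2\)&\(A_1,\{l,c\}\)&\(\{U,M\},\{l,c\}\)&\(\{M\},\{l\}\)&\(\{M\},\{l\}\)\\
\(k=4\)&\(A_1,A_2\)&\(A_1,\{l,c\}\)&\(\{U,M\},\{l,c\}\)&\(\{U,M\},\{l\}\)&\(\{U\},\{l\}\)\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}[Beliefs that do not point downward]
The argument also covers some of the non-downward specifications that LZ leave for future work. Keep (K1), and replace (K2) and (KL) by \(\mu(\theta_{-i,\sigma(k)})=1\) for an arbitrary map \(\sigma:\N\to\N_0\). Let \(d\in\N\cup\{\infty\}\) be the number of applications of \(\sigma\) that take a given type \(k\geq1\) to \(0\). The derivation of \eqref{eq:shift} now gives \(\mathsf{L}^{n+1}(t)=L^1[p]\) if \(\sigma(t)=0\), and \(\mathsf{L}^{n+1}(t)=\rho(\mathsf{L}^n(\sigma(t)))\) otherwise. Applying the latter \(\min\{n,d-1\}\) times yields \(\mathsf{L}^n(k)=R^n\) for \(n<d\) and \(\mathsf{L}^n(k)=L^d[p]\) for \(n\geq d\).
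\end{remark}

\section{Cognitive-Hierarchy Rationalizability}\label{sec:C}

Given a level distribution \(f\), \emph{\(\mathsf{C}\)-rationalizability} allows type \(k\geq1\) exactly the conjectures that satisfy (K1), (K2), and
\begin{enumerate}[nosep,leftmargin=4em]
\item[(KC)] \(\mu(\theta_{-i,t})=f^k(t)\) for \(0\leq t<k\).
\end{enumerate}
Denote the resulting sets by \(\mathsf{C}_{i,p,f}^n\). An entry now depends on all lower types in the preceding column. If it lies on or above the main diagonal, however, so do all the entries on which it depends. Again there is no need to show beforehand that rows become constant.

\begin{theorem}[Liu and Ziegler]\label{thm:C}
For all anchors \(p\), level distributions \(f\), players \(i\in I\), and integers \(n\geq k\geq1\),
\[
\mathsf{C}_{i,p,f}^n(\theta_{i,k})=CH_i^k[p,f].
\]
\end{theorem}

\begin{proof}
Identify \(\theta_{-i,t}\) with \(t\). The conjectures allowed to type \(k\) are then those satisfying (ii) and (iii) of Section~\ref{sec:CH}. Since type \(0\) keeps every action, Lemma~\ref{lem} says that \(a_i\in\mathsf{C}_{i,p,f}^n(\theta_{i,k})\) if and only if some \(\nu\) satisfies (i)--(iii) and
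\[
\nu\bigl(\mathsf{C}_{-i,p,f}^{n-1}(\theta_{-i,t})\mid t\bigr)=1\quad\text{whenever }0<t<k.
\]
Use strong induction on \(k\), for both players and all \(n\geq k\) at once. Each \(t\) in the display satisfies \(t\leq n-1\), so the induction hypothesis turns the display into (iv). For \(k=1\), both conditions are vacuous.
\end{proof}

\appendix
\section{Dominance and Best Replies}\label{app}

LZ use \eqref{eq:R} as a known fact, and it often serves as the definition of \(R^n\). For completeness, here is the standard argument, which follows \citet{pearce}. The minimax theorem \citep{vn} states that, for finite non-empty sets \(X,Y\) and any \(g:X\times Y\to\mathbb{R}\),
\[
\max_{\alpha\in\Delta(X)}\min_{y\in Y}\sum_x\alpha(x)g(x,y)
=\min_{\nu\in\Delta(Y)}\max_{x\in X}\sum_y\nu(y)g(x,y).
\]

\begin{proof}[Proof of \eqref{eq:R}]
Suppose \(a_i\in r_i(\nu)\) and \(\nu(R_{-i}^n)=1\). For each \(m\leq n\), a mixture that beats \(a_i\) against all of \(R_{-i}^m\supseteq R_{-i}^n\) would beat it against \(\nu\), which is impossible. So \(a_i\) survives rounds \(1,\ldots,n+1\), and \(\rho_i(R_{-i}^n)\subseteq R_i^{n+1}\). Since best replies exist, it also follows inductively that every \(R_i^n\) is non-empty.

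Conversely, let \(a_i\in R_i^{n+1}\). Take \(X=R_i^n\), \(Y=R_{-i}^n\), and \(g(x,y)=\pi_i(x,y)-\pi_i(a_i,y)\). As \(a_i\) is undominated, the left side of the minimax equality is at most \(0\). Hence there is \(\nu\in\Delta(R_{-i}^n)\) against which \(a_i\) does at least as well as every action in \(R_i^n\). By the first paragraph, \(R_i^n\) contains the non-empty set \(r_i(\nu)\). Therefore \(a_i\in r_i(\nu)\subseteq\rho_i(R_{-i}^n)\).
\end{proof}

\end{document}
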